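\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\title{A short proof that expanding graphs have dense minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small\tableofcontents}

\section{Brief summary of results}

This note concerns the density of the minors that are forced by vertex
expansion. Following Krivelevich and Sudakov \cite{KS}, call a graph on $n$
vertices {\em $(t,\alpha)$-expanding} if each set $X$ of at most $\alpha n/t$
vertices has at least $t|X|$ neighbors outside $X$. Here $0<\alpha<1$. We
always assume $t\le\alpha n$, as is implicit in \cite{KS}, since otherwise even
an edgeless graph qualifies.

Our main purpose is to give a simpler proof of the following theorem, which is
Theorem~1 of \cite{KS} in its quantitative form (Theorem~4.1 there).

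\begin{theorem}[Krivelevich and Sudakov]\label{th1}
There is an absolute constant $c>0$ such that, for $t\ge10$, every
$(t,\alpha)$-expanding graph on $n$ vertices has a minor of average degree at
least
$$
c\alpha^3\sqrt{\frac{nt\log t}{\log n}}\,.
$$
\end{theorem}

The proof takes about a page, rounding included, and uses only the pigeonhole
principle. It needs expansion for sets of just one size, and it improves
$\alpha^3$ to $\alpha^{3/2}$. By a separate and somewhat longer argument we
also show that the logarithms can be dropped.

\begin{theorem}\label{th2}
For $t\ge10$, every $(t,\alpha)$-expanding graph on $n$ vertices has a minor
of average degree at least $c\sqrt{nt}$, where $c=c(\alpha)>0$.
\end{theorem}

\section{Background}

Graphs are finite and simple, and $V$ is the vertex set of the graph $G$. The
{\em external neighbors} of $X\subseteq V$ are the vertices outside $X$ that
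have a neighbor in $X$. They form the set $N(X)$. A vertex set is {\em
connected} if it induces a connected subgraph. A connected set of size at least
$q$ has a connected subset of size exactly $q$ through any prescribed vertex.

A graph $H$ is a {\em minor} of $G$ if its vertices can be represented by
disjoint connected subsets of $V$, called {\em branch sets}, so that $G$ has an
edge between any two sets that are adjacent in $H$. We identify the vertices of
$H$ with their branch sets.

\section{Extremal problems for minors}

Kostochka \cite{K} and Thomason \cite{T} proved that average degree $d\ge2$
forces a clique minor of order $\Omega(d/\sqrt{\log d})$. Expansion forces much
more. For bounded $t$ this can be seen from the separator theorems of Alon,
Seymour and Thomas \cite{AST} and of Plotkin, Rao and Smith \cite{PRS}. The
optimal separator bound, $O(h\sqrt n)$ for graphs with no $K_h$ minor, was
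recently obtained by Lin \cite{Lin} and by Conroy, Le and Spalding-Jamieson
\cite{CLS}. It gives Theorem~\ref{th2} for bounded $t$, but no gain as $t$
grows.

The simplest earlier proof of Theorem~\ref{th1} that we know is the original
one. It builds the branch sets one after another. To build the next one, it
cleans the unused part of $G$ to restore expansion, discards the small
components, bounds the diameters of the large ones, and finds a component in
which many earlier branch sets have many neighbors. It then chooses a random
hitting set in that component and connects it. Krivelevich and Nenadov
\cite{KN2} refined this scheme, with an extra decomposition lemma, to find
clique minors of order $\Omega_\alpha(\sqrt{nt/\log n})$ for
$t_0(\alpha)\le t\le\sqrt n$.

Edge expansion has been treated using random walks. Li, Xu and Zhou
\cite{LXZ}, extending \cite{KN1}, found clique minors of optimal order in
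graphs whose Cheeger constant is comparable to their maximum degree. Building
on this, Wang and Yang \cite{WY} gave a common generalization of the other three
principal results of \cite{KS}, on jumbled, $K_{s,s'}$-free and $C_{2k}$-free
graphs. We do not reprove those three results.

\section{Our results}

We obtain Theorem~\ref{th1} from the following statement.

\begin{theo}\label{one-size}
Let $g,s$ be positive integers, and let $\ell$ be the least positive integer
with $(5g)^{\ell-1}\ge s$. Let $G$ be a graph on $n\ge s$ vertices in which
every set of exactly $s$ vertices has at least $10gs$ external neighbors. Then
$G$ has a minor of average degree at least
$$
D=\frac{g^2s}{2n}\sqrt{\frac{s}{\ell}}\,.
$$
\end{theo}

The proof is by augmentation. We start with arbitrary branch sets of the right
size. As long as the minor is sparse, adding a single short path to one branch
set creates many new edges. There is no need to pass to an expanding subgraph,
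to study components or their diameters, or to find a hitting set.

Some ingredients are borrowed. Reaching vertices adjacent to many branch sets
along short paths, and counting disjoint balls, both come from \cite{KS}.
Branch sets are also fixed in advance in Proposition~4.3 of that paper, where
each path supplies one edge. Lemma~\ref{good} adapts a known halving argument;
see Buci\'c and Montgomery \cite[Proposition~8]{BM} and Letzter
\cite[Lemma~5.8]{Let}.

The precise form of Theorem~\ref{th2} is as follows.

\begin{theo}\label{no-log}
There is an absolute constant $c>0$ such that, for $t\ge10$, every
$(t,\alpha)$-expanding graph on $n$ vertices has a minor of average degree at
least $c\alpha^2\sqrt{nt}$.
\end{theo}

The order $\sqrt{nt}$ is best possible for small fixed $\alpha$. Indeed, random
regular graphs of suitable degree $O(t)$ are $(t,\alpha)$-expanding (see
\cite{KN2}), while a minor of average degree $d$ needs at least $d^2/2$ edges.
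Together with the Kostochka--Thomason theorem, Theorem~\ref{no-log} also
recovers the clique minor bound of \cite{KN2}, now for all $t\ge10$.

Section~\ref{s-short} contains the entire proof of Theorems~\ref{one-size}
and~\ref{th1}. Section~\ref{s-log} is independent of it and proves
Theorem~\ref{no-log}.

\section{Minors in expanding graphs}\label{s-short}

Let $G$ be as in Theorem~\ref{one-size} and put $m=gs$, so that $n>10m$. Given
$Z\subseteq V$, write $R_j(Y)$ for the set of vertices within distance $j$ of
$Y$ in $G-Z$. Call a vertex $v\notin Z$ {\em good} if $|R_\ell(v)|\ge5m$.

\begin{lemma}\label{good}
If $|Z|\le5m$, then every set of $s$ vertices of $G-Z$ contains a good vertex.
\end{lemma}

\noindent{\bf Proof.}
If $|R_j(Y)|\ge s$, then $|R_{j+1}(Y)|\ge10m-|Z|\ge5gs$. Hence, if we cut $Y$
into $5g$ pieces (possibly empty), some piece $Y'$ has $|R_{j+1}(Y')|\ge s$.
Start with the given set and $j=0$, and always cut as evenly as possible. Since
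$s\le(5g)^{\ell-1}$, after $\ell-1$ cuts we have a single vertex $v$ with
$|R_{\ell-1}(v)|\ge s$. Then $|R_\ell(v)|\ge5m$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{one-size}.}
Suppose that every minor of $G$ has average degree less than $D$. As $G$ has an
edge, $D>1$. Put $r=\lceil\sqrt{s/\ell}\,\rceil$ and $p=2gr$, so that
$p\ge4Dn/m$. Since $1\le\ell\le s$, we have $r\le s$ and $r\le2\sqrt{s/\ell}$.

Choose $p$ disjoint connected sets of size $\lceil s/r\rceil$. Their total size
is at most $2g(s+r)\le4m$, so this can be done greedily: by Lemma~\ref{good},
the unused vertices always contain a connected set of size $5m$. These are our
branch sets, and we shall enlarge them step by step. At any moment let $Z$ be
their union, and let $H$ be the minor in which two of them are adjacent
whenever $G$ has an edge between them.

\medskip
\noindent{\bf Claim.} {\em If $|Z|\le5m$, then we can create at least $4gm/n$
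new edges of $H$ by adding at most $3\ell$ vertices to one branch set.}

\medskip
Call a branch set {\em light} if its degree in $H$ is at most $4D$. At least
$3p/4$ branch sets are light. Among the good vertices with a neighbor in a
light set, choose a maximal collection $w_1,\dots,w_k$ whose balls
$R_\ell(w_i)$ are pairwise disjoint. Then $k\le n/(5m)$. Let $A_i$ be a light
set containing a neighbor of $w_i$. At most $k(4D+1)\le Dn/m\le p/4$ branch
sets are equal or adjacent to some $A_i$. So there are $p/2=gr$ light sets that
are neither equal nor adjacent to any $A_i$. Divide them into $g$ groups of $r$
sets.

Each group covers at least $s$ vertices, and any $s$ of these have at least
$10m$ external neighbors. At most $5m$ of these neighbors lie in $Z$, and by
Lemma~\ref{good} fewer than $s\le m$ of the others fail to be good. Thus each
group has at least $4m$ good neighbors, and some good vertex $w$ has neighbors
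in at least $4gm/n$ groups. In particular $w$ has a neighbor in a light set, so
by maximality $R_\ell(w)$ meets some $R_\ell(w_i)$. Hence $G-Z$ contains a path
from $w_i$ to $w$ with at most $2\ell+1\le3\ell$ vertices. Add it to $A_i$.
This set remains connected, and it gains a neighbor in $H$ from each group in
which $w$ has a neighbor. The claim follows.

Apply the claim until $|Z|>5m$. Initially $|Z|\le4m$, so this takes at least
$m/(3\ell)$ steps. The average degree of $H$ is then at least
$$
\frac2p\cdot\frac{m}{3\ell}\cdot\frac{4gm}{n}
=\frac{4g^2s}{3n}\cdot\frac{s}{\ell r}
\ge\frac{2g^2s}{3n}\sqrt{\frac s\ell}>D,
$$
a contradiction. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th1}.}
Apply Theorem~\ref{one-size} with $g=\lfloor t/10\rfloor\ge t/20$ and
$s=\lfloor\alpha n/t\rfloor\ge\alpha n/(2t)$. Since $5g\ge\sqrt t$ and
$t\le n$, we have $\ell\le2+\log s/\log(5g)\le4\log n/\log t$. Also
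$m\ge\alpha n/40$, and so
$$
D=\frac{m}{2n}\sqrt{\frac{gm}{\ell}}
\ge\frac{\alpha^{3/2}}{5000}\sqrt{\frac{nt\log t}{\log n}}\,.
\eqno\Box
$$

\section{Removing the logarithmic factor}\label{s-log}

Above, every path was charged order $\ell$ vertices. To prove
Theorem~\ref{no-log} we instead create all the edges first, between branch sets
of constant size. We then repeatedly merge two nearby branch sets with few
common neighbors, in the spirit of Mader's contraction of edges lying in few
triangles \cite{M}. Most merges take place while branch sets are plentiful, so
the paths have bounded length on average.

Let $G$ be $(t,\alpha)$-expanding with $t\ge10$, and put
$q=\lceil10^6/\alpha\rceil$. We may assume that $\alpha n\ge q^2t$, since
otherwise $G$ itself has minimum degree at least $t>\sqrt{\alpha nt}/q$.

Given $Z\subseteq V$ and any vertex $v$, possibly in $Z$, let $R_j(v)$ be the
set of vertices outside $Z$ within distance $j$ of $v$ in
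$G-(Z\setminus\{v\})$. Call $v$ {\em live} if
$$
|R_j(v)|\ge\min\{2^jt/10,\ \alpha n/20\}\quad\mbox{for all } j\ge1,
$$
and {\em dead} otherwise. A dead vertex stays dead when $Z$ grows. The next
lemma is the standard cleaning argument, used also in \cite{KS,KN2}.

\begin{lemma}\label{clean}
If $|Z|\le0.3\alpha n$, then there is a set $X$ with $|X|\le|Z|/8$ such that
$|N(Y)\setminus(X\cup Z)|\ge t|Y|/5$ for every $Y\subseteq V\setminus X$ with
$|Y|\le\alpha n/(2t)$. Moreover, all vertices outside $X$ are live.
\end{lemma}

\noindent{\bf Proof.}
Take a largest set $X$ with $|X|\le\alpha n/t$ and
$|N(X)\setminus Z|\le t|X|/5$. Expansion gives $t|X|\le t|X|/5+|Z|$, so
$|X|\le5|Z|/(4t)$. This is at most both $|Z|/8$ and $\alpha n/(2t)$. If some
$Y$ violated the first assertion, then $X\cup Y$ would contradict the choice of
$X$.

For $v\notin X$, put $Y_j=R_j(v)\setminus X$. The first assertion gives
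$|Y_1|\ge t/5$. Applied to a subset of $Y_j$ of size
$\min\{|Y_j|,\lfloor\alpha n/(2t)\rfloor\}$, it also gives
$|Y_{j+1}|\ge\min\{2|Y_j|,\alpha n/20\}$. So $v$ is live. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{no-log}.}
Put
$$
M=\Big\lfloor\frac{\alpha n}{10q}\Big\rfloor,\qquad
d=\Big\lceil\frac{tMq}{20n}\Big\rceil,\qquad
E=Md,\qquad k_0=\big\lceil\sqrt{qE}\,\big\rceil.
$$
Then $M\ge\alpha n/(20q)$, $M\ge q$, $k_0\ge q$ and $d\le t$. Throughout, $Z$
is the set of all vertices used so far. We shall have
$|Z|\le3Mq\le0.3\alpha n$, so Lemma~\ref{clean} always applies.

\smallskip
{\em Creating the edges.} We construct a minor $H_0$ with $E$ edges, maximum
degree at most $2d$, and $2M$ branch sets of size $q$, called {\em blocks}. A
live vertex outside $Z$ lies in a component of $G-Z$ of size at least
$\alpha n/20\ge q$, so it can be extended to a new block. Choose the first $M$
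blocks in this way, recording no edges.

Each of the next $M$ blocks will be joined to exactly $d$ of the first $M$.
When we come to choose it, at least $M/2$ of the first $M$ blocks have degree
less than $2d$. With $X$ from Lemma~\ref{clean}, these blocks contain at least
$Mq/2-2Mq/8=Mq/4$ vertices outside $X$. Apply the lemma to $B\setminus X$ for
each such block $B$. This gives at least $tMq/20$ pairs $(B,w)$ in which
$w\notin X\cup Z$ has a neighbor in $B$. Some $w$ is in at least $d$ pairs.
Extend it to a block and record $d$ corresponding edges.

\smallskip
{\em Merging.} Starting with $H=H_0$, we reduce the number $k$ of branch sets
by one at a time until $k\le k_0$. We record no further edges, so $H$ always
has at most $E$ edges. We keep its maximum degree at most $\Delta=8E/k$, which
holds initially.

If some branch set has only dead vertices, delete it from $H$, leaving its
vertices in $Z$. Otherwise, pick a live vertex $v$ in each branch set of degree
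at most $4E/k$. There are at least $k/2$ such sets. Let
$j=j(k)=\lceil\log_2(q^2(2M/k)^3)\rceil$. By averaging, some vertex $u$ lies in
$K$ of the sets $R_j(v)$, where
$$
K\ge\frac{k}{2n}\min\Big\{\frac{2^jt}{10},\frac{\alpha n}{20}\Big\}
\ge\min\Big\{\frac{\alpha qtM^2}{50k^2},\frac{\alpha k}{40}\Big\}\ge2 .
$$
The last inequality uses $q\le k\le2M$. Let $A$ be one of the $K$ corresponding
branch sets. At most $\Delta^2$ paths of length one or two in $H$ start at $A$.
So another of the $K$ sets, say $A'$, is the end of at most
\begin{equation}\label{loss}
\frac{\Delta^2}{K-1}
\le\frac{128E^2}{k^2}\Big(\frac{50k^2}{\alpha qtM^2}+\frac{40}{\alpha k}\Big)
\le\frac{6400\,d}{\alpha q}+\frac{5120\,E^2}{\alpha k^3}
\end{equation}
such paths. Join $A$ and $A'$ through $u$ into one branch set, using at most
$2j$ new vertices. This identifies $A$ with $A'$ in $H$, and one edge is lost
for each path counted in (\ref{loss}). The merged set has degree at most
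$8E/k$, so the degree bound is preserved.

\smallskip
{\em Counting.} Since
$\sum_{k=1}^{2M}\log_2(2M/k)=\log_2\big((2M)^{2M}/(2M)!\big)\le3M$, the merges
use at most
$$
\sum_{k=1}^{2M}2j(k)\le M(22+8\log_2q)\le Mq
$$
new vertices. So $|Z|\le3Mq$ throughout, as promised.

Every block in a deleted branch set is still entirely dead at the end. By
Lemma~\ref{clean} there are at most $3M/8$ such blocks, so deletions remove at
most $(3M/8)\cdot2d=3E/4$ edges. Summing (\ref{loss}) over $k_0<k\le2M$, the
merges remove at most
$$
\frac{12800\,E}{\alpha q}+\frac{2560\,E^2}{\alpha k_0^2}
\le\frac{15360\,E}{\alpha q}<\frac E8
$$
edges. The final minor therefore has at least $E/8$ edges and at most $k_0$
vertices. As $E\ge tM^2q/(20n)\ge\alpha^2nt/(8000q)$, its average degree is at
least
$$
\frac{E}{4k_0}\ge\frac18\sqrt{\frac Eq}\ge\frac{\alpha\sqrt{nt}}{720\,q}
=\Omega\big(\alpha^2\sqrt{nt}\big).
\eqno\Box
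$$

\section{Concluding remarks}

Krivelevich and Sudakov asked for efficient deterministic algorithms matching
their results. Section~\ref{s-short} provides one for Theorem~\ref{th1}. If
$D\le1$, a single edge suffices. Otherwise, the claim uses only that the current
$H$ has average degree less than $D$. Good vertices and connecting paths are
found by breadth-first search, and every other choice is greedy, so the running
time is polynomial.

Theorem~\ref{no-log} determines the order of the average degree that expansion
guarantees in a minor. It does not settle the question of Krivelevich and
Nenadov \cite{KN2} whether there is always a clique minor of order
$\Omega_\alpha(\sqrt{nt/\log t})$.

\end{document}
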